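\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\msF}{\mathscr{F}}
\newcommand{\msX}{\mathscr{X}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbF}{\mathbb{F}}
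\newcommand{\mbP}{\mathbb{P}}
\newcommand{\vT}{\varTheta}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Op}{\mathcal{O}p^{\mathrm{Zzz}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[The Eichler--Shimura decomposition for dormant opers]{The Eichler--Shimura decomposition \\ for dormant opers in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The de Rham cohomology of a symmetric power of a dormant $\SL_2$-oper carries a Hodge filtration and a conjugate filtration. Wakabayashi's analogue of the Eichler--Shimura isomorphism asserts that, on a general pointed curve in characteristic $p$, the second splits the first in the even weights between $4$ and $p-1$. We decide in every weight whether this decomposition holds on a general pointed curve of positive genus. In odd weight at most $p$, it holds exactly when there are no marked points and the theta characteristic is even. In genus at least two we also compute the intersection of the two filtrations in the other cases of odd weight at most $p$. In genus zero we give counterexamples in even weight. The proof rests on a bound for the image of the Bol operator on a curve obtained by sewing.
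\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hodge sequence of a symmetric power}
Let $\msX=(X,D)$ be a smooth proper curve of genus $g$ with $r$ marked points, where $2g-2+r>0$, and put $\Omega:=\omega_X(D)$. An $\SL_2$-oper on $\msX$ consists of a logarithmic flat $\SL_2$-bundle $\msF=(\mcF,\nabla)$ and a line subbundle $\vT\subseteq\mcF$ whose Kodaira--Spencer map is an isomorphism. In particular $\vT^2\cong\Omega$, so $r$ is even. For an integer $l\geq2$, the \emph{weight}, we set
\[
M_l:=H^0(X,\vT^l),\qquad S_l:=H^0(X,\vT^l(-D)),\qquad H_l:=H^1_{\mathrm{dR}}(X,\Sym^{l-2}\msF).
\]
The subbundle $\vT^{l-2}$ and the quotient $\vT^{2-l}$ of $\Sym^{l-2}\mcF$ give, by Serre duality, a complex
\begin{equation}\label{Hodge}
0\longrightarrow M_l\longrightarrow H_l\longrightarrow S_l^\vee\longrightarrow0 .
\end{equation}
For the uniformizing oper of a complex modular curve, $M_l$ and $S_l$ are the spaces of modular forms and cusp forms. The complex is then exact, and the theorem of Eichler and Shimura (cf.\ \cite{Eic}, \cite{Shi}) says that the complex conjugate of $S_l$ is a complement of $M_l$ in $H_l$.

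\subsection{The decomposition in positive characteristic}
From now on the base field is algebraically closed of characteristic $p>2$, and the oper is \emph{dormant}, i.e., its $p$-curvature is zero. Complex conjugation is replaced by the conjugate filtration, that is, by the subspace
\[
C_l:=H^1\bigl(X,\Ker(\Sym^{l-2}\nabla)\bigr)\subseteq H_l .
\]
We say that \emph{the Eichler--Shimura decomposition holds in weight $l$} if \eqref{Hodge} is exact and $C_l\to S_l^\vee$ is bijective. In that case \eqref{Hodge} splits canonically:
\[
H^1_{\mathrm{dR}}(X,\Sym^{l-2}\msF)=H^0(X,\vT^l)\oplus H^0(X,\vT^l(-D))^\vee .
\]

This splitting was introduced by Wakabayashi. His main theorem asserts that it exists when $\msX$ is general and $l$ is even with $4\leq l\leq p-1$ (cf.\ \cite[Theorem A, Corollary 7.6, Theorem 7.7]{W1}). It leaves the following question.
\begin{quote}
\emph{For which weights, and for which dormant opers on a general pointed curve, does the Eichler--Shimura decomposition hold?}
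\end{quote}
We answer it completely in positive genus. When $r=0$, we call $\vT$ even or odd according to the parity of $h^0(X,\vT)$.

\begin{intthm}[cf.\ \S\,\ref{SSproof}]\label{ThA}
Suppose that $g\geq1$ and that $\msX$ is general in $\Mbar_{g,r}$. Take any dormant $\SL_2$-oper on $\msX$ and any integer $l\geq2$. Then the Eichler--Shimura decomposition holds in weight $l$ if and only if one of the following conditions is satisfied:
\begin{itemize}
\item[(a)] $l$ is even and $l\leq p+1$;
\item[(b)] $l$ is odd, $r=0$, $\vT$ is even, and either $l\leq p$ or $l=2p+1$.
\end{itemize}
In case (a) it also holds for every dormant $\PGL_2$-oper on $\msX$, with $r$ arbitrary.
\end{intthm}

In the remaining cases of odd weight at most $p$, the defect can be computed exactly.

\begin{intthm}[cf.\ \S\,\ref{SSproof}]\label{ThB}
In the situation of Theorem \ref{ThA}, suppose that $g\geq2$ and that $l$ is odd with $3\leq l\leq p$.
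\begin{itemize}
\item[(i)] If $r=0$ and $\vT$ is odd, then $M_l\cap C_l$ is a line and $M_l+C_l$ is a hyperplane in $H_l$.
\item[(ii)] If $r>0$, then $M_l+C_l=H_l$, $S_l\cap C_l=0$ and $\dim(M_l\cap C_l)=r/2$. Moreover, there is a partition $D=D_1+D_2$ into two sets of $r/2$ points such that
\[
H_l=H^0(X,\vT^l(-D_1))\oplus C_l,\qquad C_l\cong H^0(X,\vT^l(-D_2))^\vee .
\]
\end{itemize}
\end{intthm}

The assumption $g\geq1$ in Theorem \ref{ThA} cannot be removed.

\begin{intthm}[cf.\ \S\,\ref{SSzero}]\label{ThC}
Let $l\leq p-1$ be an even weight such that $l/2$ does not divide $p-1$ (for example $l=p-3$ with $p\geq11$). Then every smooth rational curve with $r\geq3$ marked points carries a dormant $\PGL_2$-oper with $M_l\cap C_l\neq0$. If $r$ is even, this oper lifts to a dormant $\SL_2$-oper.
\end{intthm}

Thus \cite[Corollary 7.6]{W1}, from which the splitting in \cite[Theorem A]{W1} is obtained, fails in genus zero. Its proof rests on a generic \'etaleness assertion for dormant opers of higher rank, quoted from \cite[Theorem G]{W2}, and makes no distinction between the genera. For this reason we use neither statement, and we prove case (a) of Theorem \ref{ThA} independently. We have not determined whether Theorem \ref{ThB} (ii) extends to $g=1$.

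\subsection{Outline of the argument}
For $l\leq p+1$, the de Rham complex of $\Sym^{l-2}\msF$ reduces to a single differential operator $B_l:\vT^{2-l}\to\vT^l$. We call the forms in its image \emph{exact}. In \S\,\ref{Sexact} we identify $M_l\cap C_l$ with the space of exact forms in $M_l$. Two obstructions appear in odd weight: an Euler characteristic when $r>0$, and a parity when $r=0$. It remains to show that a general curve has no exact cusp forms other than the one forced by parity. By Mochizuki's irreducibility theorem, one example for each genus and each choice of radii is enough.

The examples are built by sewing together two points $a,b$ of a curve of lower genus. Semicontinuity alone does not suffice, because the curve of lower genus may have exact cusp forms. In \S\,\ref{Ssew} we show that the leading coefficients at $a$ and $b$ of a form that survives the sewing must lie in the kernel of an explicit bilinear form on $k^2$. In \S\,\ref{Svan} we control these kernels. To pass from genus zero to genus one, we use the symmetry between $a$ and $b$ at the generic point of the moduli space. In higher genus, we take $a$ and $b$ generic and use Wronskians. The theorems are deduced in \S\,\ref{Smain}.

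\begin{rema}[Earlier work]
Three cases of Theorem \ref{ThA} amount to known facts. Weight $2$ is the ordinariness of a general curve. Weight $4$ is the generic \'etaleness of the moduli of dormant $\PGL_2$-opers (cf.\ \cite[Chap.\,II, Theorem 2.8]{Moc}). Weight $p$ with $r=0$ says that an even theta characteristic of a general curve has no sections.

The sheaf of exact forms generalizes Raynaud's sheaf of locally exact differentials \cite{Ray}. In even weight it appears in \cite{W4}, and its description in \S\,\ref{SSpar} is a case of the duality of \cite{W3}. The sewing construction is the usual one (cf.\ \cite{Fay}, \cite{TUY}). Degeneration was applied to the ordinariness of dormant opers on cyclic coverings in \cite{W6}.
\end{rema}

\subsection{Notation and Conventions}
The field $k$ is algebraically closed of characteristic $p>2$. We allow it to be enlarged when we construct examples. Curves are connected, proper and smooth unless the contrary is stated. The inequality $2g-2+r>0$ is assumed whenever we speak of \eqref{Hodge} or of moduli stacks, but not for the auxiliary curves used in sewing. A \emph{theta characteristic} of $(X,D)$ is a line bundle $\vT$ with an isomorphism $\vT^2\cong\Omega$. For even $l$, the symbol $\vT^l$ means $\Omega^{l/2}$, and no theta characteristic needs to be chosen or to exist.

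We write $F:X\to X'$ for the relative Frobenius morphism. A prime on a point or a line bundle denotes its Frobenius twist, so that $F^*\mcN'=\mcN^p$. The word \emph{general} refers to a dense open substack of $\Mbar_{g,r}$ which depends only on $(p,g,r)$ and contains only smooth curves.

\section{Exact forms attached to a dormant oper}\label{Sexact}

In this section we express the relative position of $M_l$ and $C_l$ through a vector bundle on $X'$. Throughout \S\S\,\ref{Sexact}--\ref{Svan} we assume $2\leq l\leq p+1$.

\subsection{Dormant opers and their moduli}
We recall some standard facts (cf.\ \cite[Chap.\,I]{Moc}, \cite[\S\,3]{W1}). Let $\delta$ be a local generator of $\Omega$ and $\partial$ the dual derivation. \'Etale locally, an $\SL_2$-oper has a basis $e,\nabla_\partial e$ with $e=\delta^{1/2}\in\vT$, and $\nabla_\partial^2e=ve$ for a function $v$. The operators $\partial^2-v$, for varying $\delta$, make up the underlying $\PGL_2$-oper. An $\SL_2$-oper is the same as a $\PGL_2$-oper together with a theta characteristic, and its even symmetric powers depend only on the $\PGL_2$-oper. The locally defined $\PGL_2$-opers form a torsor under $\Omega^2$. All this holds for families of pointed nodal curves as well.

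By Cartier's theorem \cite[Theorem 5.1]{Kat}, the oper is dormant if and only if $\partial^2y=vy$ has two rational solutions that are independent over the $p$-th powers. At a marked point with coordinate $t$, take $\delta=dt/t$ and write $v(0)=\rho^2$. The element $\rho$, defined up to sign, is the \emph{radius}. An oper on $(X,D)$ is also an oper on $(X,D+x)$ for any $x\notin D$, and its radius at $x$ is $1/2$.

We use the following theorem of Mochizuki \cite[Chap.\,II, Theorem 2.8]{Moc}. See also \cite[Theorem A]{W5} for the irreducibility.

\begin{thm}\label{Moch}
The stack $\Op_{g,r,\rho}$ of $r$-pointed stable curves of genus $g$ with a dormant $\PGL_2$-oper of radii $\rho=(\rho_1,\dots,\rho_r)$ is either empty, or smooth, irreducible, and finite and faithfully flat over $\Mbar_{g,r}$.
\end{thm}

\begin{exa}\label{poly}
Let $e_0,e_1$ be positive integers with $e_0+e_1\leq p$. There is a polynomial $f$ with $df=z^{e_0-1}(z-1)^{e_1-1}dz$. Take $\delta=df$ and $v=0$ on $\mbP^1\setminus\{0,1,\infty\}$. This oper is dormant, with solutions $1$ and $f$. At each of the three missing points we have $df=t^e\cdot(\text{unit})\cdot dt/t$ for some $e$. In the frame $dt/t$ we get $v=\partial w+w^2$, where $w=-\frac12\,\partial^2f/\partial f$ is regular with value $-e/2$. So we obtain a dormant oper on $(\mbP^1;0,1,\infty)$ of radii
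\[
\bigl(e_0/2,\ e_1/2,\ (e_0+e_1-1)/2\bigr).
\]
\end{exa}

\subsection{The Bol operator}
Fix a dormant oper on $(X,D)$. The bundle $\mcS:=\Sym^{l-2}\mcF$ has the filtration $\mcS^j:=\vT^j\cdot\Sym^{l-2-j}\mcF$. The map induced by $\nabla$ on $\mcS^j/\mcS^{j+1}$ is $j$ times an isomorphism. Since $l-2<p$, the composite $\mcS^1\to\Omega\otimes\mcS\to\Omega\otimes(\mcS/\mcS^{l-2})$ is bijective. Hence each local section $h$ of $\mcS/\mcS^1=\vT^{2-l}$ has a unique lift $\tilde h$ with $\nabla\tilde h\in\Omega\otimes\mcS^{l-2}=\vT^l$. Up to a nonzero constant, $h\mapsto\nabla\tilde h$ is the \emph{Bol operator} (cf.\ \cite{Bol})
\[
B_l:\vT^{2-l}\longrightarrow\vT^l .
\]
By construction, this two-term complex is a quasi-isomorphic subcomplex of the de Rham complex of $\mcS$. The operator is $\mcO_{X'}$-linear. In the frames given by $\delta^{1/2}$ we normalize it to be monic of order $l-1$ in $\partial$. Its coefficients depend only on $v$, and it kills every product of $l-2$ solutions of $\partial^2y=vy$. If $v=0$, it is $\partial^{l-1}$.

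\begin{lemma}\label{normal}
Let $x\in X$, and let $\rho$ be the radius at $x$. Then $\rho\in\mbF_p^\times$, and there is a formal coordinate $t$ at $x$ such that $v=\rho^2$ for $\delta=dt/t$. For such a coordinate we have $B_l=\phi_x(t\,d/dt)$, where
\[
\phi_x(T):=\prod_{j=0}^{l-2}\bigl(T-(l-2-2j)\rho\bigr).
\]
\end{lemma}
\begin{proof}
Start with any coordinate $t$ and put $\partial=t\,d/dt$. The solutions in $k(\!(t)\!)$ form a plane over $k(\!(t^p)\!)$. It has a basis $y_1,y_2$ whose orders $n_1,n_2$ are distinct modulo $p$. Both orders satisfy $n^2=\rho^2$ in $k$, so we may assume that $n_1=-n_2=\rho\neq0$ in $k$. Since $p\nmid n_1-n_2$, we can change $t$ so that $y_1/y_2=t^{n_1-n_2}$; the change of frame does not affect this ratio. The Wronskian $2\rho y_1y_2$ is killed by $\partial$. Therefore $\partial y_1=\rho y_1$ and $\partial y_2=-\rho y_2$, and $v=\rho^2$.

The operators $B_l$ and $\phi_x(\partial)$ are monic of order $l-1$. Both kill the $l-1$ elements $y_1^{l-2-j}y_2^j$, which are independent over $k(\!(t^p)\!)$. Hence they are equal.
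\end{proof}

We call such a $t$ a \emph{normal coordinate}. Note that $\phi_x(-T)=(-1)^{l-1}\phi_x(T)$, and that $\phi_x(0)=0$ if and only if $l$ is even.

\subsection{The sheaves of exact forms}\label{SSsheaf}
Let $\theta$ be a square root of $\Omega$ on some dense open subset of $X$. A \emph{form} of weight $l$ is a rational section of $\theta^l$. At any $x\in X$ it has an expansion in a normal coordinate,
\[
s=\sum_nc_n(s)\,t^n(dt/t)^{l/2},
\]
where $n$ runs through $\mbZ$ or through $\frac12+\mbZ$. We write $\nu_x(s)$ for the least $n$ with $c_n(s)\neq0$. For a theta characteristic of $(X,D)$, the exponents lie in $\mbZ$ at marked points and in $\frac l2+\mbZ$ at the other points.

\begin{defi}
A form is \emph{exact} if it equals $B_l(h)$ for a rational section $h$ of $\theta^{2-l}$. For a theta characteristic $\vT$, we denote by $\tQ\subseteq F_*\vT^l$ and $\mcQ\subseteq F_*(\vT^l(-D))$ the subsheaves of exact forms.
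\end{defi}

Exactness is the solvability of a linear system over $k(X')$, so it can be tested after completion at any one point $x$. By Lemma \ref{normal},
\begin{equation}\label{crit}
s\text{ is exact}\iff c_n(s)=0\text{ whenever }\phi_x(n)=0 .
\end{equation}
If $x\notin D$, every $n\in\frac l2+\mbZ$ with $0\leq n<\frac l2$ is a root of $\phi_x$. So an exact rational section of $\vT^l$ with $\nu_x\geq0$ is regular at $x$. It follows that, at every point, the completed stalk of $\tQ$ (resp., $\mcQ$) has as a basis the monomials $t^n(dt/t)^{l/2}$ with $\phi_x(n)\neq0$ and $0\leq n<p$ (resp., $0<n\leq p$). In particular, $B_l:F_*\vT^{2-l}\to F_*\vT^l$ has rank $p+1-l$ at every point of $X'$, and its image is $\tQ$.

For exact forms $s=B_l(h)$ and $w$, let $\langle s,w\rangle$ be the image of the differential $hw$ under the Cartier operator. This is a rational differential on $X'$. In the coordinate $t'=t^p$ it is
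\begin{equation}\label{pair}
\langle s,w\rangle=\sum_{\substack{n+m\in p\mbZ\\ \phi_x(n)\neq0}}\frac{c_n(s)\,c_m(w)}{\phi_x(n)}\;(t')^{(n+m)/p}\,\frac{dt'}{t'} .
\end{equation}
Indeed, the terms of $h$ with $\phi_x(n)=0$ contribute nothing, by \eqref{crit} applied to $w$. Thus the pairing does not depend on $h$. It is $k(X')$-bilinear, and it is symmetric when $l$ is odd.

\begin{lemma}\label{dual}
We have $\tQ\cong\mcQ^\vee\otimes\omega_{X'}$. If $l$ is even, then $\mcQ=\tQ$. If $l$ is odd, then $\chi(\mcQ)=-r/2$ and $h^0(\tQ)=h^0(\mcQ)+r/2$.
\end{lemma}
\begin{proof}
By \eqref{pair}, the two local bases above are dual up to units under $n\leftrightarrow p-n$. This gives the isomorphism, and Serre duality gives $\chi(\tQ)=-\chi(\mcQ)$. The quotient $\tQ/\mcQ$ comes from the exponent $0$ at the marked points. It is zero for even $l$ and has length $r$ for odd $l$. The assertions follow, since $h^1(\mcQ)=h^0(\tQ)$.
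\end{proof}

\begin{prop}\label{transl}
The sequence \eqref{Hodge} is exact, and
\[
M_l\cap C_l=H^0(\tQ),\qquad S_l\cap C_l=H^0(\mcQ),\qquad H_l/(M_l+C_l)\cong H^0(\mcQ)^\vee .
\]
\end{prop}
\begin{proof}
We compute $H_l$ from the complex $B_l$. For $l>2$, exactness follows from $H^0(\vT^{2-l})=H^1(\vT^l)=0$ (cf.\ \cite[Theorem 5.2]{W1}). For $l=2$, it follows because $d$ induces zero on $H^0(\mcO_X)$ and on $H^1(\mcO_X)$. The space $C_l=H^1(\Ker B_l)$ is the kernel of $H_l\to H^0(\Coker B_l)$, which gives the first two equalities. Finally, $H_l/(M_l+C_l)$ is the cokernel of $H^1(\Ker B_l)\to H^1(\vT^{2-l})$. This cokernel is $H^1(\tQ)\cong H^0(\mcQ)^\vee$.
\end{proof}

\subsection{The parity obstruction}\label{SSpar}
We use Mumford's theorem \cite{Mum}: in characteristic different from $2$, the parity of $h^0$ is constant in a connected family of vector bundles on a curve that carry a nondegenerate quadratic form with values in the canonical bundle.

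\begin{prop}\label{parity}
If $r=0$ and $l$ is odd, then $h^0(\mcQ)\equiv h^0(\vT)\pmod2$.
\end{prop}
\begin{proof}
By Cartier descent, $\mcF=F^*\mathcal E$ for a rank two bundle $\mathcal E$ with trivial determinant. Write $\vT^l=\vT^{l-p}\otimes F^*\vT'$. If $t$ is a normal coordinate, then $v=0$ in the frame $dt$. So $B_l=(d/dt)^{l-1}$, and its image is the kernel of $(d/dt)^{p+1-l}=B_{p+2-l}\otimes\mathrm{id}_{\vT'}$. Consequently
\[
\mcQ=\Ker(B_{p+2-l})\otimes\vT'\cong\Sym^{p-l}\mathcal E\otimes\vT' .
\]
The integer $p-l$ is even and less than $p$, so $\Sym^{p-l}$ is an orthogonal representation of $\SL_2$. Choose a line subbundle $\mathcal A\subseteq\mathcal E$, and scale the extension class to deform $\mathcal E$ into $\mathcal A\oplus\mathcal A^{-1}$. Mumford's theorem gives
\[
h^0(\mcQ)\equiv h^0(\vT')+\sum_{j=1}^{(p-l)/2}\bigl(h^0(\vT'\otimes\mathcal A^{2j})+h^0(\vT'\otimes\mathcal A^{-2j})\bigr)\pmod 2 .
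\]
By Riemann--Roch, the two numbers in the $j$-th term differ by $2j\deg\mathcal A$.
\end{proof}

\section{Exact forms on a sewn curve}\label{Ssew}

In this section we bound the space of exact cusp forms on a curve of genus $g+1$ in terms of a curve of genus $g$ with two additional points.

\subsection{The sewing construction}\label{SSsew}
Let $a,b\in X\setminus D$ be distinct points, and put $U:=X\setminus\{a,b\}$. Suppose we are given a dormant $\PGL_2$-oper on $(X,D+a+b)$ with the same radius $\rho_0$ at $a$ and $b$. Choose normal coordinates $t_a,t_b$, and write $\phi:=\phi_a=\phi_b$. We denote the coefficients of a form at $a$ and at $b$ by $\alpha_n$ and $\beta_n$.

Formal patching (cf.\ \cite{HS}) gives a projective $r$-pointed curve $Y$ over $k[\![q]\!]$, made of the two pieces
\[
\mcO(U)[\![q]\!]\qquad\text{and}\qquad k[\![t_a,t_b]\!],\quad q=t_at_b .
\]
They are patched along $k(\!(t_a)\!)[\![q]\!]$ and $k(\!(t_b)\!)[\![q]\!]$. Vector bundles on $Y$ and their sections are given by compatible data on the two pieces. The special fiber of $Y$ is $X$ with $a$ and $b$ identified. The geometric generic fiber $\overline Y$ is smooth of genus $g+1$.

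On the second piece, the logarithmic cotangent bundle is generated by $\delta=dt_a/t_a=-dt_b/t_b$. By Lemma \ref{normal}, the operator $\partial^2-\rho_0^2$ on this piece agrees on both overlaps with the constant oper on the first piece. We obtain a $\PGL_2$-oper on $Y$. It is dormant because it is so on the first piece, and its radii along $D$ are unchanged. When $l$ is odd, we fix an arbitrary theta characteristic $\vT_Y$ of the pointed curve $\overline Y$. Let $\mcQ_Y$ be the resulting sheaf of exact cusp forms.

We also need a twist. Let $u\in\{1,\sqrt{-1}\}$. Patch the trivial line bundles on the two pieces by the constants $1$ at $a$ and $u^{1/p}$ at $b$, and let $\mcL_u$ be the Frobenius twist of the result. It has degree zero, and $\mcL_1$ is trivial. The bundle $F^*\mcL_u$ has horizontal trivializations on the two pieces, related by the constants $1$ and $u$. We put
\[
\lambda:=(-1)^lu^2\in\{\pm1\}.
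\]

\begin{lemma}\label{expand}
There exist a finite extension $R=k[\![\pi]\!]$ of $k[\![q^{1/4}]\!]$ with fraction field $K$, a square root $\theta$ of $\Omega|_U$, a number $\varepsilon\in\{0,\frac12\}$, and $\zeta\in k$ with $\zeta^2=\lambda$, such that $\vT_Y$ is defined over $K$ and the following holds. Every section $s$ of $\vT_Y^l(-D)\otimes F^*\mcL_u$ over $Y_K$ has an expansion
\[
s=\sum_{i\gg-\infty}\pi^is_i,\qquad s_i\in H^0(U,\theta^l(-D)).
\]
The exponents at $a$ and $b$ lie in $\varepsilon+\mbZ$, and the coefficients $\alpha_n(s):=\sum_i\pi^i\alpha_n(s_i)$ and $\beta_n(s):=\sum_i\pi^i\beta_n(s_i)$ satisfy
\begin{equation}\label{match}
\beta_{-n}(s)=\zeta\,q^n\,\alpha_n(s)\qquad(n\in\varepsilon+\mbZ).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $l$ is odd, and choose $R$ so that $\vT_Y$ is defined over $K$. The complement of the node in $Y_R$ is regular, so $\vT_Y$ extends to it. The special fiber is integral, so the divisor of the isomorphism $\vT_Y^2\cong\Omega$ is a multiple of it. After adjoining a square root of $\pi$ this multiple is even, and we can modify the extension so that it is a square root of $\Omega$. Let $\theta$ be its restriction to $U$. Since $p\neq2$, square roots lift uniquely through nilpotent thickenings. So $\vT_Y$ is the pull-back of $\theta$ on $\mcO(U)[\![\pi]\!]$, which gives the expansion.

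The completed local ring at the node is $A=R[\![t_a,t_b]\!]/(t_at_b-q)$. Its units are squares and its class group is cyclic. Hence its punctured spectrum has at most one nontrivial $\mu_2$-torsor. The element $t_a$ has even divisor and is not a square, so this torsor is given by $\sqrt{t_a}$. Apply this to the torsor of square roots of $dt_a/t_a$ in $\vT_Y$. We find $\varepsilon\in\{0,\frac12\}$ such that $t_a^{\varepsilon}(dt_a/t_a)^{1/2}$ is a frame of $\vT_Y$ over $A[1/\pi]$, where $t_a$ is a unit.

Over $A[1/\pi]$, the section $s$ is therefore a two-sided series $\sum_{n\in\varepsilon+\mbZ}\alpha_n(s)\,t_a^n(dt_a/t_a)^{l/2}$. To get its expansion at $b$, we substitute $t_a=q/t_b$ and $dt_a/t_a=-dt_b/t_b$ and multiply by the patching constant. This gives \eqref{match} with $\zeta=\pm(\sqrt{-1})^l\,u$, where the sign does not depend on $s$ or $n$. For even $l$ only this last step is needed, with $\varepsilon=0$.
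\end{proof}

\subsection{The bound}\label{SSbound}
Let $\tW$ be the space of exact forms $w\in H^0(U,\theta^l)$ with $\nu_a(w)\geq0$ and $\nu_b(w)\geq0$. Let $W\subseteq\tW$ be the subspace of forms vanishing along $D$. For $n\in\varepsilon+\mbZ_{\geq0}$, define
\[
G_n:=\bigl\{(\alpha_n(w),\beta_n(w))\ \big|\ w\in W,\ \nu_a(w)\geq n,\ \nu_b(w)\geq n\bigr\}\subseteq k^2 .
\]
Define $\tG_n\supseteq G_n$ in the same way from $\tW$. The spaces $G_n$ are the graded pieces of a filtration of $W$, so $\sum_n\dim G_n=\dim W$. We equip $k^2$ with the nondegenerate bilinear form
\[
[(x,y),(\alpha,\beta)]:=y\alpha+\lambda x\beta .
\]

\begin{thm}\label{sew}
We have
\[
h^0(\mcQ_Y\otimes\mcL_u)\ \leq\ \sum_n\dim\bigl\{\xi\in G_n\ \big|\ [\xi,\tG_n]=0\bigr\}.
\]
In particular, $h^0(\mcQ_Y\otimes\mcL_u)\leq\dim W$.
\end{thm}
\begin{proof}
Let $V$ be the space of global sections of $\mcQ_Y\otimes\mcL_u$ over $K$, and let $s\in V$. The expansion of $s$ at $a$ lies in the image of $\phi(t_a\,d/dt_a)$. By \eqref{crit}, every $s_i$ is an exact form on $X$. For $n\geq0$ put
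\[
x_n:=q^{n/2}\alpha_n(s),\qquad y_n:=q^{n/2}\beta_n(s).
\]
These elements of $K$ tend to $0$ as $n\to\infty$, and \eqref{match} becomes
\begin{equation}\label{polar}
\alpha_{-n}(s)=\zeta^{-1}q^{n/2}y_n,\qquad\beta_{-n}(s)=\zeta\,q^{n/2}x_n .
\end{equation}
In particular they determine $s$. So the set $\Lambda$ of those $s\in V$ for which all $x_n$ and $y_n$ lie in $R$ is a lattice in $V$. Reduction modulo $\pi$ gives an injection
\[
\Lambda/\pi\Lambda\longrightarrow\bigoplus_nk^2,\qquad s\longmapsto(\bar x_n,\bar y_n)_n .
\]
It suffices to prove, for $s\in\Lambda$ and $n\geq0$, that $(\bar x_n,\bar y_n)$ lies in $G_n$ and is orthogonal to $\tG_n$.

By \eqref{polar}, the coefficients of $s$ with negative exponent lie in $\pi R$. Hence $s_i\in W$ for all $i\leq0$. Let $i:=-\mathrm{ord}_\pi(q^{n/2})$. For $0\leq m<n$, the coefficients $\alpha_m(s)$ and $\beta_m(s)$ lie in $q^{-m/2}R\subseteq\pi^{i+1}R$. Therefore $\nu_a(s_i)\geq n$ and $\nu_b(s_i)\geq n$. The pair $(\bar x_n,\bar y_n)$ is a constant multiple of $(\alpha_n(s_i),\beta_n(s_i))$, so it lies in $G_n$.

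For the orthogonality we may assume $\phi(n)\neq0$, since otherwise $\tG_n=0$. Take $w\in\tW$ with $\nu_a(w)\geq n$ and $\nu_b(w)\geq n$. By \eqref{pair}, each differential $\langle s_i,w\rangle$ is regular on $U'$. So its residues at $a'$ and $b'$ add up to zero. We multiply this relation by $\pi^i$, sum over all $i$, and use \eqref{polar}. The result is
\[
\sum_{m\geq n,\ \phi(m)\neq0}\frac{q^{m/2}}{\phi(-m)}\bigl(\zeta^{-1}y_m\,\alpha_m(w)+\zeta\,x_m\,\beta_m(w)\bigr)=0 .
\]
Multiplying by $\zeta q^{-n/2}$ and reducing modulo $\pi$, we get $\bar y_n\alpha_n(w)+\lambda\bar x_n\beta_n(w)=0$.
\end{proof}

\section{Exact cusp forms on a general curve}\label{Svan}

The aim of this section is the following theorem. Put $\epsilon_r:=1$ if $r=0$, and $\epsilon_r:=0$ if $r>0$.

\begin{thm}\label{van}
Let $\msX$ be general in $\Mbar_{g,r}$, and take any dormant $\PGL_2$-oper on $\msX$.
\begin{itemize}
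\item[(i)] If $l$ is even and $g\geq1$, then $H^0(\mcQ)=0$.
\item[(ii)] If $l$ is odd and $g\geq2$, then $h^0(\mcQ)\leq\epsilon_r$ for every theta characteristic of $\msX$.
\end{itemize}
\end{thm}

We fix $l$, an integer $r\geq0$ (even if $l$ is odd), and radii $\rho\in(\mbF_p^\times/\pm1)^r$.

\begin{defi}
An $r$-pointed curve of genus $g\geq1$ with a dormant $\PGL_2$-oper of radii $\rho$ is \emph{good} if it satisfies the relevant one of the following conditions:
\begin{itemize}
\item $l$ is even, and $H^0(\mcQ)=0$;
\item $l$ is odd, $g=1$, and for every theta characteristic there is a line bundle $\mcL$ of degree zero on $X'$ with $H^0(\mcQ\otimes\mcL)=0$;
\item $l$ is odd, $g\geq2$, and $h^0(\mcQ)\leq\epsilon_r$ for every theta characteristic.
\end{itemize}
\end{defi}

\subsection{Genus one}

\begin{prop}\label{one}
There is a good curve of genus one over some algebraically closed extension of $k$.
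\end{prop}
\begin{proof}
Suppose first that $r>0$. We claim that $\Op_{0,r+2,(\rho,\rho_0,\rho_0)}$ is nonempty for some $\rho_0$. Every radius can be written as $\pm e/2$ with $1\leq e\leq\frac{p-1}2$. It can also be written as $\pm(2e-1)/2$ with $e$ in the same range. By Example \ref{poly}, any two radii occur together on a three-pointed line, and any radius occurs together with two equal ones. Dormant opers with equal radii glue at a node, by Lemma \ref{normal}. So a chain of $r$ three-pointed lines proves the claim: the first $r-1$ lines merge $\rho_1,\dots,\rho_r$ into one radius, and the last line carries the two equal radii.

By Theorem \ref{Moch}, this stack is irreducible. Let $(X,D+a+b)$, with its oper, be the geometric generic point; the curve $X$ is a projective line. Exchanging the last two marked points is an automorphism of the stack, so it fixes the generic point. We obtain an automorphism $\sigma$ of the scheme $X$, semilinear over the base field, which preserves $D$ and the oper and exchanges $a$ and $b$. If $r=0$, we take instead $X=\mbP^1$, $a=0$, $b=\infty$, the oper $(z\,d/dz)^2-1$, and $\sigma(z)=1/z$.

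Sew $a$ to $b$, choose any $\vT_Y$ if $l$ is odd, and choose $u$ so that $\lambda=1$. For odd $l$, the bundle $\Omega$ has exactly two square roots on $U\cong\mathbb G_m$, and they are distinguished by $\varepsilon$. So $\sigma$ preserves the isomorphism class of $\theta$. For either parity of $l$, it follows that
\[
d(m,n):=\dim\{w\in W\mid\nu_a(w)\geq m,\ \nu_b(w)\geq n\}
\]
is symmetric in $m$ and $n$. If $G_n$ were a coordinate axis of $k^2$, then one of $d(n+1,n)$ and $d(n,n+1)$ would equal $d(n,n)$ and the other would not. So $G_n$ is never a coordinate axis.

For $\lambda=1$, the form $[\ ,\ ]$ is symmetric, and its only isotropic lines are the two axes. Hence it is nondegenerate on every $G_n$. Since $G_n\subseteq\tG_n$, Theorem \ref{sew} gives $H^0(\mcQ_Y\otimes\mcL_u)=0$. For even $l$ we have $u=1$, so $\overline Y$ is good in both cases.
\end{proof}

\subsection{Vanishing orders at two generic points}\label{SSgen}
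Let $(X,D)$ be a pointed curve over $k$ with a theta characteristic $\vT$. Let $E$ be a separable closure of the function field of $X'\times X'$, and $\overline E$ an algebraic closure of $E$. Let $a,b\in X(\overline E)$ be the points whose images $a',b'\in X'(E)$ are given by the two projections.

\begin{lemma}\label{wronski}
Let $\mcM$ be a line bundle on $X'_E$. Let $P\subseteq H^0(X'_E,F_*\vT^l\otimes\mcM)$ be an $E$-subspace of dimension $d$ which injects into the fiber at $a'$ and into the fiber at $b'$. Regard the elements of $P\otimes_E\overline E$ as sections of $\vT^l\otimes F^*\mcM$. Then, for $i,j\geq0$, those vanishing to order at least $i$ at $a$ and at least $j$ at $b$ form a space of dimension $\max(0,d-i-j)$.
\end{lemma}
\begin{proof}
Choose $z\in k(X)$ with $dz\neq0$. The elements $z(a)^p$ and $z(b)^p$ form a $p$-basis of $E$. So $z(b)\notin E$, and $z(a)\notin E_1:=E(z(b))$.

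The fiber of $F$ over $b'$ is the spectrum of the field $E[z]/(z^p-z(b)^p)$. The derivation $d/dz$ acts on this field, with field of constants $E$. Trivialize $\vT^l\otimes F^*\mcM$ near this fiber. By assumption, a basis of $P$ gives $d\leq p$ elements of this differential field that are independent over its constants. Their Wronskian is therefore nonzero. This means that the vanishing orders of $P\otimes E_1$ at $b$ are $0,1,\dots,d-1$.

The sections vanishing to order at least $j$ at $b$ thus form an $E_1$-space of dimension $\max(0,d-j)$. This space still injects into the fiber at $a'$. As $z(a)\notin E_1$, we can repeat the argument for it over $E_1$ at the point $a$.
\end{proof}

\subsection{Raising the genus}

\begin{prop}\label{step}
Let $(X,D)$ be good of genus $g\geq1$. Let $\overline Y$ be obtained from $X_{\overline E}$ by sewing the points $a$ and $b$ of \S\,\ref{SSgen}, both of which have radius $1/2$. Then $\overline Y$ is good.
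\end{prop}
\begin{proof}
If $l$ is even, then $W=H^0(\mcQ)\otimes\overline E=0$ by the remark following \eqref{crit}, and Theorem \ref{sew} applies. Suppose that $l$ is odd. Fix any $\vT_Y$ and take $u=1$. We must show that $h^0(\mcQ_Y)\leq\epsilon_r$. There are two cases, according to the number $\varepsilon$ of Lemma \ref{expand}.

\smallskip
\emph{Case $\varepsilon=\frac12$.} Here $\theta$ extends to a theta characteristic $\vT$ of $(X,D)$, which is defined over $k$. The spaces $W$ and $\tW$ are the base changes of $H^0(\mcQ)$ and $H^0(\tQ)$. Let $w_1,\dots,w_d$ be a basis of $H^0(\mcQ)$.

These forms are independent over $k(X')$. For $g\geq2$ this is clear, as $d\leq1$. For $g=1$, a nonzero section of $\mcQ$ vanishing at a point $x$ would give $0\neq H^0(\mcL(x))\subseteq H^0(\mcQ\otimes\mcL)$ for every $\mcL$ of degree zero. This is excluded, so $H^0(\mcQ)$ injects into every fiber of $\mcQ$.

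Lemma \ref{wronski}, with $\mcM$ trivial, now gives
\[
\dim G_{l/2+i}=\max(0,d-2i)-\max(0,d-2i-2)\qquad(i\geq0).
\]
So each $G_n$ has dimension $0$ or $2$, except that $G_{(l+d-1)/2}$ is a line when $d$ is odd. Theorem \ref{sew} gives $h^0(\mcQ_Y)\leq1$, and $h^0(\mcQ_Y)=0$ if $d$ is even.

It remains to treat $r>0$ with $d$ odd, which forces $g=1$. By Lemma \ref{dual} there is a form $w\in H^0(\tQ)\setminus H^0(\mcQ)$. We claim that $w,w_1,\dots,w_d$ are independent over $k(X')$. Suppose that $w=\sum_jf_jw_j$ with $f_j\in k(X')$. Trivialize $\omega_{X'}$. The pairings $\gamma_{ij}:=\langle w_i,w_j\rangle$ and $\gamma_i:=\langle w_i,w\rangle$ are regular, hence constant. The linear system $\sum_j\gamma_{ij}f_j=\gamma_i$ has coefficients in $k$, so it also has a solution $(f_j^0)$ in $k$. By the symmetry of the pairing,
\[
\langle w,w\rangle=\sum_if_i\gamma_i=\sum_{i,j}f_i\gamma_{ij}f_j^0=\sum_j\gamma_jf_j^0\in k .
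\]
But $w$ has a nonzero constant term at some marked point, and \eqref{pair} shows that $\langle w,w\rangle$ has a pole there. This proves the claim. Lemma \ref{wronski}, applied to the span of $w,w_1,\dots,w_d$, shows that $\tG_{(l+d-1)/2}$ has dimension $2$. Theorem \ref{sew} now gives $h^0(\mcQ_Y)=0$.

\smallskip
\emph{Case $\varepsilon=0$.} Choose a theta characteristic $\vT$ of $(X,D)$ and a line bundle $\mcL$ of degree zero with $H^0(\mcQ\otimes\mcL)=0$, where $\mcL$ is trivial if $g\geq2$. This is possible because $X$ is good; if $g\geq2$ and $r=0$, we take $\vT$ even and use Proposition \ref{parity}.

In the present case $\theta$ extends to $\vT\otimes\mcN$, where $\mcN^2\cong\mcO(a+b)$. Put $\mcM:=\mcN'$. It is a square root of $\mcO(a'+b')$, so it is defined over $E$. We have
\[
(\vT\otimes\mcN)^l=\vT^l\otimes F^*\mcM\otimes\mcO\bigl(-\tfrac{p-l}2(a+b)\bigr).
\]
\'Etale locally on $U$, the bundle $\mcN$ has a frame with square $1$, and its $p$-th power is a horizontal frame of $F^*\mcM$. So the Bol operator for $\theta$ is $B_l\otimes\mathrm{id}_\mcM$. Put $P:=H^0(X'_E,\mcQ\otimes\mcM)$. Then $W$ consists of the elements of $P\otimes\overline E$ that vanish to order at least $\frac{p-l}2$ at both $a$ and $b$. We claim that
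\begin{equation}\label{claim}
H^0(\mcQ\otimes\mcM(-a'))=H^0(\mcQ\otimes\mcM(-b'))=0,\qquad\dim P\leq p-l+\epsilon_r .
\end{equation}
Given this, Lemma \ref{wronski} yields $\dim W\leq\epsilon_r$, and Theorem \ref{sew} finishes the proof.

To prove \eqref{claim}, let $T$ be the variety of triples $(x,y,\mcM_0)$ with $x,y\in X'$ and $\mcM_0^2\cong\mcO(x+y)$. It is finite \'etale over $X'\times X'$. It is connected, because the pull-back of multiplication by $2$ on the Jacobian along an Abel--Jacobi embedding is connected. So $T$ is irreducible, and both $(a',b',\mcM)$ and $(b',a',\mcM)$ lie over its generic point. By semicontinuity, it suffices to find one point of $T$ with
\[
H^0(\mcQ\otimes\mcM_0(-x))=0,\qquad h^0(\mcQ\otimes\mcM_0)\leq p-l+\epsilon_r .
\]
Take $x$ general and $\mcM_0=\mcL(x)$. Take $y$ with $\mcO(y)\cong\mcL^2(x)$; this means $y=x$ when $g\geq2$. The first condition holds by the choice of $\mcL$. By Lemma \ref{dual} we have $h^0(\tQ\otimes\mcL^{-1})=r/2$, and
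\[
h^0(\mcQ\otimes\mcL(x))=(p+1-l)-\tfrac r2+h^0(\tQ\otimes\mcL^{-1}(-x)).
\]
The last term is $0$ if $r=0$. It is at most $\frac r2-1$ if $r>0$, since $x$ is general. This gives the second condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
Consider the locus of smooth curves in $\Op_{g,r,\rho}$. \'Etale locally on it, we can choose all the theta characteristics of the universal curve, when these are needed. The Bol operator is a map of vector bundles of constant rank over a reduced base (cf.\ \S\,\ref{SSsheaf}). So its image $\tQ$ is a vector bundle whose formation commutes with base change. Hence $h^0(\tQ)$ is upper semicontinuous, and by Lemma \ref{dual} so is $h^0(\mcQ)$.

The conclusion of the theorem therefore holds on an open substack of $\Op_{g,r,\rho}$. By Propositions \ref{one} and \ref{step}, this substack is nonempty. By Theorem \ref{Moch}, the image of its complement in $\Mbar_{g,r}$ is closed and of smaller dimension. We remove these images for the finitely many choices of $\rho$ and $l$.
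\end{proof}

\section{The Eichler--Shimura decomposition}\label{Smain}

In this last section we treat the weights above $p+1$ and prove the theorems of the Introduction.

\subsection{Large weights}

\begin{prop}\label{large}
Let $g\geq1$ and $l\geq p+2$, and take any dormant $\SL_2$-oper on $\msX$. Then \eqref{Hodge} is exact if and only if $l=2p+1$, $r=0$ and $H^0(\vT)=0$. In this case $C_l\to S_l^\vee$ is bijective.
\end{prop}
\begin{proof}
Write $l-2=ip+j$ with $i\geq1$ and $0\leq j\leq p-1$. Give $\vT^{ip}=F^*(\vT')^i$ its canonical connection. Then $\vT^{ip}\otimes\Sym^j\mcF$ is a flat subbundle of $\Sym^{l-2}\mcF$. Its de Rham complex contains, as a quasi-isomorphic subcomplex, the twisted Bol operator $B:\vT^{ip-j}\to\vT^l$.

Suppose that $\vT^{ip-j}$ has a global section $h\neq0$. If $B(h)\neq0$, then $M_l\to H_l$ is not injective. If $B(h)=0$, then $\Sym^{l-2}\msF$ has a nonzero horizontal section, and Riemann--Roch gives
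\[
\dim H_l>(l-1)\deg\Omega=\dim M_l+\dim S_l .
\]
In both cases \eqref{Hodge} is not exact. Now $ip-j\geq1$, with equality only for $l=2p+1$. For $m\geq1$, the number $\chi(\vT^m)=(m-1)(g-1)+mr/2$ is positive unless $m=1$ and $r=0$. This proves that the conditions are necessary.

Conversely, assume these conditions. Then $H^0(\vT)=H^1(\vT)=0$. Multiplication is an isomorphism of flat bundles $F^*\mcF'\otimes\Sym^{p-1}\mcF\to\Sym^{2p-1}\mcF$, where $F^*\mcF'\subseteq\Sym^p\mcF$ is spanned by the $p$-th powers. So $\Sym^{2p-1}\mcF$ is an extension of $\vT^{-p}\otimes\Sym^{p-1}\mcF$ by $\vT^p\otimes\Sym^{p-1}\mcF$. We have $B_{p+1}=0$, since its rank is zero. The de Rham complexes of the subbundle and the quotient are therefore quasi-isomorphic to
\[
\bigl[\vT\xrightarrow{\ 0\ }\vT^l\bigr]\qquad\text{and}\qquad\bigl[\vT^{2-l}\xrightarrow{\ 0\ }\vT\bigr].
\]
Their hypercohomology is concentrated in degree one, where it equals $M_l$ and $S_l^\vee$ respectively. Hence \eqref{Hodge} is exact. By Cartier descent, $\Ker(\Sym^{l-2}\nabla)$ is an extension of $F_*\vT^{2-l}$ by $F_*\vT$. So $C_l\to H^1(\vT^{2-l})$ is bijective.
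\end{proof}

\subsection{Curves of positive genus}\label{SSproof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Let $l\leq p+1$. By Proposition \ref{transl}, the decomposition holds if and only if $H^0(\tQ)=0$. For even $l$ this is true, for every dormant $\PGL_2$-oper, by Lemma \ref{dual} and Theorem \ref{van} (i). For odd $l$ and $r>0$ it is false, by Lemma \ref{dual}. For odd $l$ and $r=0$ we have $g\geq2$ and $\tQ=\mcQ$. Theorem \ref{van} (ii) and Proposition \ref{parity} then give
\begin{equation}\label{value}
h^0(\mcQ)=\begin{cases}0&\text{if $\vT$ is even},\\1&\text{if $\vT$ is odd}.\end{cases}
\end{equation}
This settles the weights $l\leq p+1$.

For $l=p$ and $r=0$ we have $\mcQ\cong\vT'$, by the proof of Proposition \ref{parity}. So \eqref{value} shows that $H^0(\vT)=0$ exactly when $\vT$ is even. The weights $l\geq p+2$ are now covered by Proposition \ref{large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
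Assertion (i) follows from \eqref{value} and Proposition \ref{transl}. In (ii) we have $H^0(\mcQ)=0$ by Theorem \ref{van} (ii). The three equalities then follow from Lemma \ref{dual} and Proposition \ref{transl}.

The space $M_l\cap C_l$ has dimension $r/2$ and injects into $\vT^l|_D$. So there is a set $D_1$ of $r/2$ marked points such that $M_l\cap C_l\to\vT^l|_{D_1}$ is bijective. Then $H^0(\vT^l(-D_1))$ is a complement of $M_l\cap C_l$ in $M_l$, and hence a complement of $C_l$ in $H_l$. Since $\phi_x(0)\neq0$ for $x\in D_1$, the subcomplex $\vT^{2-l}(-D_1)\to\vT^l(-D_1)$ of $B_l$ is quasi-isomorphic to it. We also have $H^1(\vT^l(-D_1))=0$ for reasons of degree. With $D_2:=D-D_1$, it follows that
\[
C_l\cong H_l/H^0(\vT^l(-D_1))\cong H^1(\vT^{2-l}(-D_1))\cong H^0(\vT^l(-D_2))^\vee.\qedhere
\]
\end{proof}

\subsection{Curves of genus zero}\label{SSzero}

\begin{proof}[Proof of Theorem \ref{ThC}]
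We may assume that three of the marked points are $0,1,\infty$. Put $j:=l/2$. Choose $n,c\in\{1,\dots,j-1\}$ with $n\equiv-p$ and $cn\equiv1$ modulo $j$. Since $p\not\equiv1$ modulo $j$, both $n$ and $c$ are at most $j-2$. The numbers
\[
e_0:=\frac{p+n}j,\qquad e_1:=\frac{cp+1}j
\]
are positive integers, and $e_0+e_1\leq(j-1)(p+1)/j\leq p$. Take the dormant oper of Example \ref{poly}, with radius $1/2$ at the other marked points.

In the frame $df$ we have $B_l=(d/df)^{l-1}$, which sends $f^{l-1}/(l-1)!$ to $1$. So $(df)^j$ is exact. By linearity over the $p$-th powers, so is
\[
s:=\frac{(df)^j}{z^p(z-1)^{cp}}=z^{\,n-j}(z-1)^{1-j}(dz)^j .
\]
We have $\nu_0(s)=n$, $\nu_1(s)=1$ and $\nu_\infty(s)=j-n-1$, and these are all positive. The form $s$ is regular at the other points of $\mbP^1$. Hence it is a nonzero element of $H^0(\mcQ)=S_l\cap C_l$. Finally, if $r$ is even, then $\mcO(r/2-1)$ is a theta characteristic, so the oper lifts to $\SL_2$.
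\end{proof}

For instance, when $p=11$ and $l=6$, we get $df=z^3(z-1)^3dz$ and the exact cusp form $(dz)^3/(z^2(z-1)^2)$.

\end{document}
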